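\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\rH}{\mathrm H}
\newcommand{\rB}{\mathrm B}
\newcommand{\rL}{\mathrm L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\LL}{\mathscr L}
\newcommand{\sD}{\mathsf D}
\newcommand{\fd}{\mathfrak d}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
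\newcommand{\rd}{\,\mathrm d}
\DeclareMathOperator{\mdiv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Random friction prevents implosion]{Random Friction Prevents Implosion\\in the Compressible Navier--Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the three-dimensional barotropic compressible Navier--Stokes equations on the torus with the linear It\^o noise $\beta\rho u\rd W$ in the momentum equation. The continuity equation is not perturbed. Without noise, smooth solutions can implode in finite time. We prove that, for arbitrary smooth data with positive density, the solution is global and converges to equilibrium with probability at least $1-C(\log\beta)^{-1/2}$. On the anomalous time scale $\beta^2/(8\log\beta)$, the density converges to the solution of the porous medium equation, uniformly for all times. This happens although the velocity gradient reaches the size $\beta^2/\log\beta$.
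\end{abstract}

\subjclass[2020]{35Q30, 60H15, 76N10, 35R60}
\keywords{Compressible Navier--Stokes equations, regularization by noise, degenerate noise, implosion, porous medium equation}

\maketitle

\section{Introduction}

Smooth solutions of the three-dimensional compressible Navier--Stokes equations can break down. Merle, Rapha\"el, Rodnianski, and Szeftel \cite{MRRS} constructed solutions whose density becomes infinite in finite time, see also \cite{BCG}, and such implosions occur on the torus for smooth data without vacuum \cite{CGSS}. For incompressible fluids, a strong linear multiplicative noise is known to give global solutions with high probability \cite{GHV,RZZ}. Its compressible counterpart, often called random friction or stochastic damping, leads to
\begin{equation}\label{eq:main}
\begin{aligned}
 \del_t\rho+\mdiv(\rho u)&=0,\\
 \rd(\rho u)+[\mdiv(\rho u\otimes u)+\nabla p(\rho)]\rd t&=\cA u\rd t+\beta\rho u\rd W_t .
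\end{aligned}
\end{equation}
Here $\cA=\nu_1\Delta+\nu_2\nabla\mdiv$ is the viscous operator and $W$ is a real Brownian motion. This noise is one of the model cases in the theory of Breit, Feireisl, and Hofmanov\'a \cite{BFHloc,BFHbook}, which provides global weak solutions and local strong solutions. To our knowledge, it has remained open whether it makes large strong solutions global, at any intensity. We show that it does, with probability close to one for large $\beta$.

\subsection*{A deterministic model}
Replace the noise by the friction $-\beta^2\rho u\rd t$. For large $\beta$, friction and pressure balance, which gives Darcy's law $\rho u\approx-\beta^{-2}\nabla p(\rho)$. In the time variable $s=t/\beta^2$, the density then follows the porous medium equation
\begin{equation}\label{eq:pme}
 \del_s\varrho=\Delta p(\varrho),\qquad\varrho(0)=\rho_0,
\end{equation}
which is globally regular for positive data of any size. Limits of this kind are well studied, see \cite{CG,CPSZ}. They rest on the dissipation of kinetic energy by the friction.

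\subsection*{Does the noise act like friction?}
The noise dissipates nothing on average: It adds $\frac12\beta^2\int\rho|u|^2$ to the drift of the energy. In the incompressible case one divides $u$ by $\Gamma=\exp(\beta W_t-\frac12\beta^2t)$. The nonlinearity is then multiplied by $\Gamma$, whose time integral is small, so the problem becomes one with small data. In \eqref{eq:main} the same substitution multiplies the pressure by $\Gamma^{-1}$, which grows exponentially. The density is not forced, it stays far from equilibrium for a long time, and it keeps generating velocity.

To see what happens instead, put $\eps=\beta^{-2}$, $\tau=\beta^2t$ and $B_\tau=\beta W_{\eps\tau}$. If we freeze the density and drop convection and viscosity, then, once the initial velocity is forgotten,
\begin{equation}\label{eq:darcy}
 \rho u\approx-\eps X_\tau\nabla p(\rho),\qquad\rd X=\rd\tau+X\rd B_\tau .
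\end{equation}
This is Darcy's law with a random permeability. The invariant density of $X$ is $2x^{-2}e^{-2/x}$ \cite{Duf}, and its mean is \emph{infinite}. Mass is therefore moved in bursts of all sizes. Heuristically, a burst acts as one explicit Euler step for \eqref{eq:pme}, and such a step loses two derivatives. The difficulty is to show that the small bursts smooth the density faster than the large ones roughen it, at all frequencies and all times.

\subsection*{The structure we use}
We start from an idea of Brandt and Kukavica \cite{BK}, who regularized the incompressible equations by a noise acting through one velocity component. They measure the forced and the unforced part of each Fourier mode separately and sum the moduli. Since the noise is radial on the forced part, this \emph{polarized} norm has no It\^o correction. For a nonlinear noise, they also compare the unforced part with a globally regular reference flow, by means of a joint functional with a concave term.

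Here the forced part is the velocity, the unforced part is the density, and the reference flow is \eqref{eq:pme}, run with a random clock. A polarized norm alone does not suffice, since the two parts are coupled linearly at leading order. A mode of frequency $\lambda$ behaves like
\begin{equation}\label{eq:toy}
 \dot q=-y,\qquad\rd y=(\delta q-\mu y)\rd\tau+y\rd B,\qquad\delta=\eps^2\lambda^2,\quad\mu=\eps\lambda^2,
\end{equation}
where $q$ is the density and $y$ the divergence of the velocity. Radiality helps a second time: For $\mu=0$, the It\^o correction of $2y\log(|q|/|y|)$ is exactly $-y$. Subtracting this quantity from $q$ removes the coupling and leaves a damping of $q$ at the rate $2\delta\log(|q|/|y|)$. The large bursts are paid for by raising the polarized norm to a power $1-\alpha$ with $\alpha\approx1/\log\beta$. This is concave enough, and yet so close to a norm that the nonlinear terms can be summed over the frequencies.

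\subsection*{Main results}
\emph{Global regularity.} For all smooth data with $\rho_0>0$, the solution of \eqref{eq:main} is global and tends to equilibrium with probability at least $1-C(\log\beta)^{-1/2}$ (Theorem~\ref{thm:global}). There is no restriction on the size of the data, on the variation of the density, or on the Mach number.

\emph{An anomalous Darcy law.} The density at time $s\beta^2/(8\log\beta)$ converges to $\varrho(s)$, uniformly in $s\ge0$. The flow is not slow, however: Unless $\rho_0$ is constant, $\sup_t\norm{\nabla u}_\infty$ is of order $\beta^2/\log\beta$ (Theorem~\ref{thm:limit}).

\subsection*{Relation to previous work}
For the stochastic compressible system, weak martingale solutions were constructed in \cite{BH} and local strong solutions in \cite{BFHloc}. Global strong solutions for large data are known in one dimension, see \cite{CGT} and its references, and in two dimensions for special viscosities \cite{Tor}. In both cases the deterministic problem is already globally well posed. The recent theory of Karlsen, Tang, and Wang \cite{KTW} for ideal fluids is local in time in the compressible case. Porous medium behavior of stochastic entropy solutions is studied in \cite{DKTCT}, in the presence of a deterministic friction.

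Blow-up is prevented by linear multiplicative noise in \cite{Kim,GHV,RZZ} and by superlinear noise in \cite{BMX,CL,BZZ}. There the noise acts on the whole state, which for \eqref{eq:main} would violate the conservation of mass. Transport noise regularizes the incompressible equations by a different mechanism \cite{FL,Agr}. The closest work is \cite{BK}. Its high-probability result for linear noise requires the unforced part of the datum to vanish, and arbitrary data are reached there with a nonlinear coefficient. In our setting the noise is linear and the unforced part is arbitrary.

Several tools are borrowed. Frequency-wise energies with a density--velocity cross term, summed in a hybrid Besov norm, are due to Danchin \cite{Dan}, following \cite{MN}. Our logarithmic term is a corrector in the sense of the perturbed test function method \cite{PSV}. Logarithmic corrections at tail index one are familiar from random walks in random environments \cite{KKS} and from Lyapunov exponents of $2\times2$ systems similar to \eqref{eq:toy} \cite{CGG}.

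\subsection*{Organization}
Section~\ref{sec:prelim} fixes the notation and states the theorems. Section~\ref{sec:local} contains the local theory and the equations for the deviation from the reference flow. The random clock is studied in Section~\ref{sec:clock}. The central estimate, for a single frequency shell, is proved in Section~\ref{sec:shell}. In Section~\ref{sec:proof} we sum over the shells and prove the theorems. Appendix~\ref{app} supplies a commutator estimate.

\section{Preliminaries and main results}\label{sec:prelim}

\subsection{Function spaces and conventions}
Let $\T^3=(\R/2\pi\Z)^3$, and write $\widehat f(0)$ for the mean of $f$. We use a Littlewood--Paley decomposition into \emph{thin} shells. Their width $h\in(0,\frac1{10}]$ is fixed in Proposition~\ref{prop:shell}. Take $0\le\varphi\in C_c^\infty((-1,1))$ with $\sum_{j\in\Z}\varphi(\cdot-j)=1$. For $j\ge0$, let $\lambda_j=e^{jh}$, and let $\Delta_j$ be the Fourier multiplier with symbol $\varphi(h^{-1}\log|k|-j)$ for $k\ne0$ and $0$ for $k=0$. Then $f=\widehat f(0)+\sum_j\Delta_jf$, and
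\begin{equation}\label{eq:thin}
 \norm{(\Delta+\lambda_j^2)\Delta_jf}_2\le3h\lambda_j^2\norm{\Delta_jf}_2 .
\end{equation}
The expression $\norm f_{\rB^r}=|\widehat f(0)|+\sum_j\lambda_j^r\norm{\Delta_jf}_2$ is an equivalent norm on the Besov space $\rB^r_{2,1}$, and $\rH^{r+1}\subset\rB^r\subset\rH^r$. For $r\ge\frac32$, the space $\rB^r$ is an algebra contained in $\rL^\infty$. Composition with a smooth function is Lipschitz on bounded subsets of $\rB^r$ whose elements take values in a fixed compact part of its domain. For these facts see \cite[Chapter~2]{BCD}.

\begin{lem}\label{lem:comm}
For $r\ge\frac52$ and smooth $f,g$ with $\widehat g(0)=0$,
\[
 \sum_j\lambda_j^r\norm{[\Delta_j,f]g}_2\le C_{r,h}\norm{\nabla f}_{\rB^{r-1}}\norm g_{\rB^{r-1}} .
\]
\end{lem}

The proof is given in Appendix~\ref{app}.

\subsection{The stochastic model}
We assume throughout that
\[
 \nu_1>0,\qquad\nu_2\ge0,\qquad p\in C^\infty((0,\infty)),\qquad p'>0,
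\]
and that the data $\rho_0>0$ and $u_0$ are deterministic and belong to $C^\infty(\T^3)$. We set
\[
 \nu=\nu_1+\nu_2,\qquad\rho_-=\tfrac12\min\rho_0,\qquad\rho_+=2\max\rho_0,\qquad\rho_\infty=\widehat{\rho_0}(0),
\]
and we let $\Pi$ be the enthalpy, $\Pi'(\rho)=p'(\rho)/\rho$. The filtration satisfies the usual conditions, and stochastic integrals are It\^o integrals.

A \emph{solution} on $[0,T)$, where $T$ is a stopping time, is an adapted process $(\rho,u)$ with $\rho>0$ which is continuous in time with values in every $\rH^r$ and satisfies \eqref{eq:main} in integrated form. It is \emph{maximal} if it extends every other solution with the same data. By Proposition~\ref{prop:local} there is a unique maximal solution. Its lifetime is denoted by $T_*$.

\subsection{Main results}

\begin{thm}[Global regularity]\label{thm:global}
There are $C,c>0$, depending on $\rho_0$, $u_0$, $p$, $\nu_1$ and $\nu_2$, such that for every $\beta\ge2$ the following holds with probability at least $1-C(\log\beta)^{-1/2}$. The lifetime is $T_*=\infty$, and for all $t\ge0$ we have $\rho_-\le\rho(t)\le\rho_+$ and
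\[
 \norm{\rho(t)-\rho_\infty}_{\rH^5}+\beta^{-2}\norm{\nabla u(t)}_{\rH^3}\le C\exp\Bigl(-c\,\frac{\log\beta}{\beta^2}\,t\Bigr).
\]
\end{thm}

\begin{thm}[Anomalous Darcy law]\label{thm:limit}
Let $\varrho$ solve \eqref{eq:pme}.
\begin{enumerate}[(a)]
 \item For every $r>0$,
 \[
  \lim_{\beta\to\infty}\bP\Bigl(T_*=\infty,\ \sup_{s\ge0}\norm[\Big]{\rho\Bigl(\frac{\beta^2s}{8\log\beta}\Bigr)-\varrho(s)}_{\rH^5}\le r\Bigr)=1 .
 \]
 \item If $\rho_0$ is not constant, then
 \[
  \lim_{R\to\infty}\liminf_{\beta\to\infty}\bP\Bigl(T_*=\infty,\ \frac1R\le\frac{\log\beta}{\beta^2}\sup_{t\ge0}\norm{\nabla u(t)}_\infty\le R\Bigr)=1 .
 \]
\end{enumerate}
\end{thm}

\begin{rem}
(1) The total momentum equals $\Gamma\int\rho_0u_0$ and tends to zero almost surely. Hence $u(t)\to0$ in $\rH^4$ on the event of Theorem~\ref{thm:global}.

(2) The assumptions cover the imploding data of \cite[Theorem~1.2]{CGSS}, for which $\nu_2=0$ and, for instance, $p(\rho)=\frac57\rho^{7/5}$. In this case the noise removes a singularity which is known to occur.

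(3) The Stratonovich form of \eqref{eq:main} contains the friction $-\frac12\beta^2\rho u$. By Theorem~\ref{thm:limit}, the dynamics is not the one this term suggests. The relaxation is faster by a factor of order $\log\beta$, and the velocity gradient becomes large even if $u_0=0$.

(4) We do not claim that the rate $(\log\beta)^{-1/2}$ is optimal, nor that solutions are almost surely global for fixed $\beta$. The proof uses the absence of vacuum, and it uses the viscosity to control frequencies above $\beta/\sqrt{\log\beta}$.
\end{rem}

\section{Local theory and the reference flow}\label{sec:local}

\subsection{A random change of variables}

\begin{prop}[Local well-posedness]\label{prop:local}
System \eqref{eq:main} has a unique maximal solution. Almost surely $T_*>0$, and on $\{T_*<\infty\}$,
\begin{equation}\label{eq:criterion}
 \sup_{t<T_*}\bigl(\norm{\rho(t)}_{\rH^4}+\norm{u(t)}_{\rH^4}+\norm{1/\rho(t)}_\infty\bigr)=\infty .
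\end{equation}
\end{prop}
\begin{proof}
For power-law pressures and $\nu_2\ge\nu_1/3$, this is contained in \cite{BFHloc}. In general it reduces to the classical theory \cite{MN}. With $\Gamma=\exp(\beta W_t-\frac12\beta^2t)$ and $u=\Gamma v$, It\^o's formula shows that \eqref{eq:main} is equivalent to
\[
 \del_t\rho+\Gamma\mdiv(\rho v)=0,\qquad\del_tv+\Gamma v\cdot\nabla v+\Gamma^{-1}\nabla\Pi(\rho)=\rho^{-1}\cA v .
\]
For a fixed path, this is a transport equation coupled to a parabolic system. Let $r\ge4$ be an integer and $E_r=\norm\rho_{\rH^r}^2+\sum_{|\iota|\le r}\int\rho|\del^\iota v|^2$. Moser's product and commutator inequalities give
\[
 \dot E_r+\nu_1\norm{\nabla v}_{\rH^r}^2\le CE_r,
\]
where $C$ depends only on $r$ and on bounds for $\Gamma^{\pm1}$, $\norm{1/\rho}_\infty$ and $E_4$. Indeed, after an integration by parts in the transport and pressure terms, derivatives of order $r+1$ fall only on $v$ and are absorbed by the viscosity. No time derivative of $\Gamma$ occurs. The same computation at the level of $\rL^2$ controls differences. The usual iteration, in which one solves the linear transport equation and the linear parabolic system in turn, thus gives a unique smooth solution. Its existence time is bounded below in terms of the three quantities on which $C$ depends, which yields \eqref{eq:criterion}. The solution on $[0,t]$ is a measurable function of $W|_{[0,t]}$, so it is adapted.
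\end{proof}

\subsection{Normalization and time scales}\label{ss:scales}
Let $u_*=\int\rho_0u_0/\int\rho_0$ and $Z(t)=u_*\int_0^t\Gamma\rd t'$. Since $Z$ is $C^1$ and $\rd\Gamma=\beta\Gamma\rd W$, the pair $\rho(t,x+Z(t))$, $u(t,x+Z(t))-\Gamma u_*$ again solves \eqref{eq:main}, and its total momentum vanishes at all times. This transformation does not affect Theorems~\ref{thm:global} and~\ref{thm:limit}(b). We undo it in the proof of Theorem~\ref{thm:limit}(a), and until then we assume
\begin{equation}\label{eq:momentum}
 \int_{\T^3}\rho u\rd x=0 .
\end{equation}

From now on $\beta$ is large, and
\[
 \eps=\beta^{-2},\qquad L=\log\frac1\eps,\qquad\tau=\beta^2t,\qquad s=4L\eps^2\tau=\frac{8\log\beta}{\beta^2}\,t .
\]
All processes are regarded as functions of the fast time $\tau$, and $s$ always denotes the above multiple of $\tau$. The lifetime is $\tau_*=\beta^2T_*$. With the standard Brownian motion $B_\tau=\beta W_{\eps\tau}$ we have $\Gamma=e^{B_\tau-\tau/2}$, and $U=\eps u$ satisfies
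\begin{equation}\label{eq:fast}
 \del_\tau\rho+\mdiv(\rho U)=0,\qquad\rd U+\bigl[U\cdot\nabla U+\eps^2\nabla\Pi(\rho)-\eps\rho^{-1}\cA U\bigr]\rd\tau=U\rd B .
\end{equation}

\subsection{The reference flow}

\begin{lem}\label{lem:pme}
Equation \eqref{eq:pme} has a global smooth solution with $\min\rho_0\le\varrho\le\max\rho_0$. There is $\kappa_0>0$ such that $\norm{\varrho(s)-\rho_\infty}_{\rH^r}\le C_re^{-\kappa_0s}$ for all $r,s\ge0$.
\end{lem}
\begin{proof}
The maximum principle gives the pointwise bounds, so the equation is uniformly parabolic, with $p'(\varrho)\ge2\kappa_0$ for some $\kappa_0>0$. The De Giorgi--Nash and Schauder estimates \cite{LSU} give global existence and bounds in every $\rH^r$ which are uniform in time. The energy identity and Poincar\'e's inequality give $\norm{\varrho(s)-\rho_\infty}_2\le Ce^{-2\kappa_0s}$. Now interpolate between $\rL^2$ and $\rH^{2r}$.
\end{proof}

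Let $X_\tau=\Gamma_\tau\int_0^\tau\Gamma^{-1}\rd\tau'$, which solves $\rd X=\rd\tau+X\rd B$ with $X_0=0$. We define the random clock $S$ and the reference flow by
\[
 S_\tau=\eps^2\int_0^\tau X\rd\tau',\qquad\bar\rho(\tau)=\varrho(S_\tau),\qquad\bar U=-\eps^2X\,\nabla\Pi(\bar\rho).
\]
Then $\del_\tau\bar\rho+\mdiv(\bar\rho\bar U)=0$ holds exactly. Put
\[
 b=e^{-\kappa_0S},\qquad\chi=\eps^2Xb .
\]
By Lemma~\ref{lem:pme}, every Sobolev norm of $\nabla\bar\rho$ is $O(b)$, and every Sobolev norm of $\bar U$ is $O(\chi)$.

\subsection{The error equations}
Let $\phi=\Pi(\rho)-\Pi(\bar\rho)$, $w=U-\bar U$, $a=p'(\rho)$ and $\bar a=p'(\bar\rho)$. It\^o's formula gives
\[
 \rd\bar U=-\bigl[\eps^2\nabla\Pi(\bar\rho)+\eps^4X^2(\nabla\del_s\Pi(\varrho))(S)\bigr]\rd\tau+\bar U\rd B .
\]
Subtracting from \eqref{eq:fast}, we obtain $\phi(0)=0$, $w(0)=\eps u_0$, and
\begin{equation}\label{eq:error}
\begin{aligned}
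 \del_\tau\phi+U\cdot\nabla\phi+a\mdiv w&=F,\\
 \rd w+\bigl[U\cdot\nabla w+\eps^2\nabla\phi-\eps\rho^{-1}\cA w\bigr]\rd\tau&=G\rd\tau+w\rd B,
\end{aligned}
\end{equation}
where
\begin{align*}
 F&=-w\cdot\nabla\Pi(\bar\rho)-(a-\bar a)\mdiv\bar U,\\
 G&=-w\cdot\nabla\bar U+\eps\rho^{-1}\cA\bar U-\bar U\cdot\nabla\bar U+\eps^4X^2(\nabla\del_s\Pi(\varrho))(S).
\end{align*}
The noise is thus radial on $w$ and absent from the equation for $\phi$. We let $\sigma_0\le\tau_*$ be the first time at which $\rho$ takes a value outside $(\rho_-,\rho_+)$, with $\sigma_0=\tau_*$ if there is no such time.

\section{The random clock}\label{sec:clock}

The first lemma is a law of large numbers for $X$. It is the origin of the factor $8\log\beta$.

\begin{lem}\label{lem:clock}
Let $\sigma_1=\inf\{\tau:S_\tau\le\frac s2-1\}$. For small $\eps$, we have $\bP(\sigma_1<\infty)\le CL^{-1/2}$. Moreover, for every $s_0<\infty$, $\sup_{s\le s_0}|S_\tau-s|\to0$ in probability as $\eps\to0$.
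\end{lem}
\begin{proof}
Let $R=\eps^{-2}L^{-1/2}$, so that $2\log R=4L-\log L$, and set $V(x)=2\int_0^x\log^+\frac R{1+x'}\rd x'$. Then $0\le V\le2R$ and $(xV')^2\le4Rx$. Write $\mathcal GV=V'+\frac12x^2V''$. For $x<R-1$,
\[
 \mathcal GV+x=2\log R-2\log(1+x)+\frac x{1+x}\le4L,
\]
while $\mathcal GV+x=x\ge4L$ for $x>R-1$. Since $2\log(1+x)\le x/L+2\log(2L)$, in both cases
\[
 \mathcal GV+(1+L^{-1})x\ge4L-C\log L .
\]
The function $V'$ is Lipschitz, so It\^o's formula applies and gives $\eps^2V(X_\tau)=\eps^2\int_0^\tau\mathcal GV(X)\rd\tau'+N_\tau$, where $N$ is a continuous local martingale with $\langle N\rangle\le4L^{-1/2}S$. Consequently
\begin{alignat*}{2}
 (1+L^{-1})S&\ge\bigl(1-CL^{-1}\log L\bigr)s-2L^{-1/2}+N&\qquad&\text{for all }\tau,\\
 S&\le s+N&&\text{as long as }X<R-1 .
\end{alignat*}
We use the exponential martingale inequality $\bP(\exists\tau:|N_\tau|\ge r+r'\langle N\rangle_\tau)\le2e^{-2rr'}$ with $r=L^{-1/8}$ and $r'=\frac14L^{3/8}$. Outside an event of probability $2\exp(-\frac12L^{1/4})$, it gives $|N|\le L^{-1/8}(1+S)$ for all $\tau$. Hence $S\ge s-CL^{-1/8}(1+s)$ for all $\tau$, which proves the first claim. Also $S\le s+CL^{-1/8}(1+s)$ as long as $X<R-1$. Finally, $X$ is a nonnegative submartingale with $\E X_\tau=\tau$. By Doob's inequality, it reaches $R-1$ while $s\le s_0$ with probability at most $s_0L^{-1/2}$.
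\end{proof}

The second lemma controls the largest bursts. For $\kappa\in(0,1]$, let
\[
 \Theta=e^{\kappa s},\qquad\text{so that}\qquad\int_0^\infty\eps^2L\,\Theta^{-1}\rd\tau=\frac1{4\kappa}.
\]

\begin{lem}\label{lem:burst}
For $r>0$, we have $\bP(\sup_\tau\eps^2X\Theta^{-1}>r)\le(4\kappa Lr)^{-1}$. Moreover, there is a stopping time $\sigma_2$ such that $\eps^2X\le L^{-1/2}\Theta$ before $\sigma_2$, and
\[
 \bP(\sigma_2<\infty)+L\,\E\int_0^{\sigma_2}\bigl(\eps^2X\Theta^{-1}\bigr)^2\rd\tau\le\frac{L^{-1/2}}{2\kappa}.
\]
\end{lem}
\begin{proof}
Let $x_\tau=\eps^2X_\tau\Theta_\tau^{-1}$ and $P_\tau=\int_0^\tau\eps^2\Theta^{-1}\rd\tau'+\int_0^\tau x\rd B$. Since $\Theta$ increases, $0\le x\le P$. Let $\sigma^r$ be the first time at which $P=r$. Then $\E P_{\tau\wedge\sigma^r}\le(4\kappa L)^{-1}$, so $\bP(\sigma^r<\infty)\le(4\kappa Lr)^{-1}$. It\^o's formula for $P^2$ gives
\[
 \E\int_0^{\tau\wedge\sigma^r}x^2\rd\tau'\le\E P_{\tau\wedge\sigma^r}^2\le r\,\E P_{\tau\wedge\sigma^r}\le\frac r{4\kappa L}.
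\]
Take $\sigma_2=\sigma^r$ with $r=L^{-1/2}$.
\end{proof}

\section{A polarized functional for one shell}\label{sec:shell}

In this section $\tau<\sigma_0$ and $j\ge0$ is fixed. We drop the index $j$, except in $\Delta_j$ and $\alpha_j$. The constants $C,c>0$ depend only on $\rho_\pm$, $p$, $\nu_1$ and $\nu_2$. Constants $C'$ may also depend on the parameters $h$, $M_1$ and $M_2$, which are chosen below in this order. None of them depends on $j$, $\eps$ or $\kappa$.

\subsection{The shell equations}
Set
\[
 \mu=\eps\lambda^2,\qquad\delta=\eps^2\lambda^2,\qquad\ell=\frac1{\mu+1/L},\qquad\text{so that}\qquad\tfrac12\eps^2L\le\delta\ell\le\eps^2L\lambda^2 .
\]
Let $q=\lambda^5\Delta_j\phi$, $Y=\lambda^5\Delta_j\nabla w$ and $y=\tr Y$, where $(\nabla w)_{ik}=\del_iw_k$ and $\cA$ acts on each row. By \eqref{eq:error},
\begin{equation}\label{eq:shell}
\begin{aligned}
 \del_\tau q+U\cdot\nabla q+ay&=f,\\
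 \rd Y+\bigl[U\cdot\nabla Y+\eps^2\nabla^2q-\eps\rho^{-1}\cA Y\bigr]\rd\tau&=g\rd\tau+Y\rd B,
\end{aligned}
\end{equation}
with
\begin{equation}\label{eq:fg}
\begin{aligned}
 \lambda^{-5}f&=-[\Delta_j,U\cdot\nabla]\phi-[\Delta_j,a]\mdiv w+\Delta_jF,\\
 \lambda^{-5}g&=-[\Delta_j,U\cdot\nabla]\nabla w+\eps[\Delta_j,\rho^{-1}]\cA\nabla w+\Delta_j\bigl(\nabla G-\nabla U\,\nabla w+\eps\nabla\rho^{-1}\otimes\cA w\bigr).
\end{aligned}
\end{equation}
We use the weighted product $\ip{f_1}{f_2}=\int\rho f_1f_2\rd x$ and its norm $\norm\cdot_\rho$. By the continuity equation, $\frac{\rd}{\rd\tau}\int\rho f_1=\int\rho(\del_\tau+U\cdot\nabla)f_1$, so the transport terms drop out of all balances.

\emph{The unforced part.} Define $Q>0$ by
\[
 Q^2=\ip{a^{-1}q}q+\eta^2,\qquad\eta=\eps\lambda^{-3}\Theta^{-3}.
\]
Since $|(\del_\tau+U\cdot\nabla)a^{-1}|\le C|\mdiv U|$ and $|\dot\eta|\le12\eps^2L\eta$,
\begin{equation}\label{eq:Q}
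 \dot Q=-Q^{-1}\ip qy+r_Q,\qquad|r_Q|\le C\bigl(\norm f_2+\norm{\mdiv U}_\infty Q+\eps^2L\eta\bigr).
\end{equation}

\emph{The forced part.} Let $\mu_0=\nu_1\mu/(2\rho_+)$. Then $\eps\int\cA Y:Y\le-\mu_0\norm Y_\rho^2$, and $\eps^2\norm{\nabla^2q}_\rho\le C_0\delta Q$ for a constant $C_0$. Define the positive process $n$ by
\begin{equation}\label{eq:n}
 \rd n=\bigl(-\mu_0n+C_0\delta Q+\norm g_\rho\bigr)\rd\tau+n\rd B,\qquad n(0)=\norm{Y(0)}_\rho+\eta(0).
\end{equation}
Both $\Gamma^{-1}Y$ and $\Gamma^{-1}n$ are $C^1$ in time. The energy estimate for $\Gamma^{-1}Y$ and the comparison principle for ordinary differential equations give
\[
 \norm Y_\rho\le n,\qquad\text{hence}\qquad\norm y_\rho\le\sqrt3\,n .
\]

\emph{The divergence.} Put
\[
 m=m(\tau,x)=\frac{\nu\mu}\rho+\frac hL,\qquad m_0=\mu_0+\frac hL,\qquad\text{so that}\qquad m_0\le m\le Cm_0 .
\]
We take the trace in \eqref{eq:shell} and use $\tr\cA Y=\nu\Delta y$ and \eqref{eq:thin}. This gives
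\begin{equation}\label{eq:y}
 \rd y+U\cdot\nabla y\rd\tau=(\delta q-my+r_y+\tr g)\rd\tau+y\rd B,\qquad\norm{r_y}_\rho\le Ch\bigl(\delta Q+(\mu+L^{-1})n\bigr).
\end{equation}
This is where the thin shells are needed. They turn the viscosity into multiplication by the function $m$, up to a small error, however much the density varies.

\subsection{The corrector}
Fix a smooth function $\zeta\colon[0,\infty)\to[0,1]$ with $\zeta=1$ on $[0,\frac12]$ and $\zeta=0$ on $[1,\infty)$. For $m,\xi>0$, let
\[
 \Phi(m,\xi)=\zeta(\xi)\,\frac{1-\xi^{\gamma}}m,\qquad\gamma=\gamma(m)=\frac{2m}{1+m},\qquad\omega(\xi)=\frac1{1+\log^+(1/\xi)},
\]
and write $\sD=\xi\del_\xi$. For small $\xi$, the function $\Phi$ interpolates between the logarithm $2\log(1/\xi)$ produced by the noise and the value $1/m$ produced by the viscosity.

\begin{lem}\label{lem:corrector}
For $m,\xi>0$ and $0\le\mu_0\le m$, the following hold with absolute constants.
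\begin{enumerate}[(i)]
 \item $\Phi$ is comparable to $\zeta(\xi)\min\bigl\{\frac{\log^+(1/\xi)}{1+m},\frac1m\bigr\}$, and $|m\del_m\Phi|\le\Phi$.
 \item $|\sD\Phi|+|\sD^2\Phi|\le C(1+m)^{-1}\xi^\gamma\mathbf 1_{\{\xi\le1\}}$.
 \item $\bigl|\frac12(\sD+\sD^2)\Phi-\mu_0\sD\Phi-m\Phi+1\bigr|\le C\omega(\xi)$.
\end{enumerate}
\end{lem}
\begin{proof}
For $\xi\le1$, put $x=\gamma\log(1/\xi)$, so that $\Phi=\zeta(1-e^{-x})/m$. The first claim in (i) follows because $1-e^{-x}$ is comparable to $\min\{x,1\}$. Next, $m\del_m\Phi=-\Phi+\zeta\gamma'(m)\log(1/\xi)e^{-x}$. The last term lies in $[0,\Phi]$, since $0\le\gamma'\le\gamma/m$ and $xe^{-x}\le1-e^{-x}$.

For $\xi\le\frac12$, we have $\sD\Phi=-2\xi^\gamma/(1+m)$ and $\sD^2\Phi=\gamma\sD\Phi$. For $\frac12\le\xi\le1$, we use in addition $(1-\xi^\gamma)/m\le2/(1+m)$ and $\xi^\gamma\ge\frac14$. This gives (ii).

For $\xi\le\frac12$, the expression in (iii) equals
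\[
 \gamma\xi^\gamma\Bigl(\frac12-\frac1{1+m}+\frac{\mu_0}m\Bigr),
\]
and $\gamma\xi^\gamma\le1/\log(1/\xi)$. For $\xi\ge\frac12$, it is bounded by (i) and (ii), while $\omega\ge\frac12$.
\end{proof}

\subsection{The shell inequality}
Let $M_1,M_2\ge1$, and let $\eps$ be so small that $\alpha:=M_2/L\le\frac12$. Put
\[
 K=\frac{M_1}{\mu+\alpha},\qquad\xi=\frac{Kn}Q,\qquad\theta=\tfrac12\min\{\mu_0,1\},\qquad\psi=\Bigl(\frac\xi{1+\xi}\Bigr)^\theta,\qquad\alpha_j=\alpha\mathbf 1_{\{\mu\le\alpha\}}.
\]
Note that $\ell/M_2\le K\le M_1\ell$. With $\Phi=\Phi(m(\tau,x),\xi)$ and $\Phi_0=\Phi(m_0,\xi)$, our functional is
\begin{equation}\label{eq:N}
 \cN=Q-Q^{-1}\ip{\Phi q}y+\sqrt h\,n\Phi_0+Kn\psi .
\end{equation}
The second term cancels the coupling in \eqref{eq:Q}. The third produces a dissipation of $n$. The fourth takes over when $\xi$ is not small, that is, during a burst.

\begin{prop}[Shell inequality]\label{prop:shell}
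There are $h,M_1,M_2,c_*,C_*,\eps_0>0$, depending only on $\rho_\pm$, $p$, $\nu_1$ and $\nu_2$, such that the following holds for $\eps\le\eps_0$, $\kappa\in(0,1]$, $j\ge0$ and $\tau<\sigma_0$. We have
\begin{equation}\label{eq:equiv}
 \tfrac14(Q+Kn)\le\cN\le2(Q+Kn),
\end{equation}
and $\rd\cN=\fd\rd\tau+\Sigma\rd B$, where $|\Sigma|\le C_*\cN$ and
\begin{equation}\label{eq:shell-ineq}
 \fd-\frac{\alpha_j}2\,\frac{\Sigma^2}\cN\le-c_*\bigl(n+\eps^2L\,\cN\bigr)+C_*\cE,\qquad
 \cE:=\norm f_2+\ell\norm g_2+\norm{\mdiv U}_\infty\cN+\eps^2L\lambda^2\eta .
\end{equation}
\end{prop}
\begin{proof}
\emph{Step 1: Size of the corrections.} By Lemma~\ref{lem:corrector}(i), $c\Phi_0\le\Phi\le C\Phi_0$, $\mu\Phi_0\le C$, and $\Phi_0\le C'\ell$. Let $\Psi=\sup_x|\sD\Phi|+|\sD\Phi_0|$. We have $\gamma(m)\ge\gamma(m_0)\ge\theta$ and $(1+m_0)^{-1}\le CK/M_1$. Hence Lemma~\ref{lem:corrector} gives
\begin{equation}\label{eq:sizes}
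 \Psi\le CK\psi,\qquad\Phi_0+\Psi\le\frac{CK}{M_1\omega}\mathbf 1_{\{\xi\le1\}},\qquad\frac nQ(\Phi_0+\Psi)\le\frac{C\omega}{M_1}.
\end{equation}
For the last bound we used $n/Q=\xi/K$ and $\xi\le C\omega^2$ for $\xi\le1$. Also
\begin{equation}\label{eq:psi}
 \sD\psi=\frac{\theta\psi}{1+\xi},\qquad\sD^2\psi\le\theta^2\psi .
\end{equation}
For large $M_1$, the two middle terms in \eqref{eq:N} are together at most $Q/2$ in absolute value. Since $\psi\ge\frac12$ for $\xi\ge1$ and $Kn\le Q$ for $\xi\le1$, \eqref{eq:equiv} follows.

\emph{Step 2: It\^o's formula.} The quantities $Q$, $q$, $\rho$, $\Gamma^{-1}n$ and $\Gamma^{-1}y$ are $C^1$ in time, and $Q,n>0$. Thus $\cN$ is a smooth function of $\Gamma$ with $C^1$ dependence on time, and the scalar It\^o formula applies. The noise multiplies $n$, $y$ and $\xi$ by the same factor, so
\[
 \Sigma=-Q^{-1}\ip{(\Phi+\sD\Phi)q}y+\sqrt h\,n(\Phi_0+\sD\Phi_0)+Kn(\psi+\sD\psi).
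\]
By \eqref{eq:sizes}, $|\Sigma|\le C\cN$. We sort the contributions to $\fd$ by their origin in \eqref{eq:shell}, \eqref{eq:Q}, \eqref{eq:n} and \eqref{eq:y}.

(a) Put $\mathsf T=\frac12(\sD+\sD^2)-\mu_0\sD$. The It\^o correction, the terms $-my$ and $-\mu_0n$, and the principal part of $\dot Q$ in the first term of \eqref{eq:N} contribute
\[
 -Q^{-1}\ip{(1+\mathsf T\Phi-m\Phi)q}y+\sqrt h\,n(\mathsf T\Phi_0-\mu_0\Phi_0)+Kn(\mathsf T\psi-\mu_0\psi).
\]
We apply Lemma~\ref{lem:corrector}(iii) to $m$ and to $m_0=\mu_0+h/L$. By \eqref{eq:psi}, $\mathsf T\psi\le\theta\psi\le\frac12\mu_0\psi$. The contribution is therefore at most
\[
 -\sqrt h\,n-\tfrac12\mu_0Kn\psi+C\omega n+hL^{-1}\Phi_0n .
\]

(b) The terms $\delta q+r_y$ in \eqref{eq:y} contribute $-Q^{-1}\ip{\Phi q}{\delta q+r_y}$. Since $\norm q_\rho^2\ge c(Q^2-\eta^2)\ge cQ(Q-\eta)$, this is at most
\[
 -c\delta\Phi_0(Q-\eta)+Ch\Phi_0\bigl(\delta Q+(\mu+L^{-1})n\bigr).
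\]

(c) By \eqref{eq:sizes} and \eqref{eq:psi}, $|\del_n\cN|\le\sqrt h\,\Phi_0+CK\psi$. So the term $C_0\delta Q$ in \eqref{eq:n} contributes at most $C\delta Q(\sqrt h\,\Phi_0+K\psi)$.

(d) We have $|\del_Q\cN-1|\le C\frac nQ(\Phi_0+\Psi)+\xi\sD\psi\le C\omega$. So the principal part of $\dot Q$ in the last three terms of \eqref{eq:N} contributes at most $C\omega n$. The term $ay$ in the equation for $q$ contributes $Q^{-1}\ip{\Phi ay}y\le C\omega n$.

(e) It remains to account for $f$, $r_Q$, $g$, and the variation of $m$. The first two cost $C(\norm f_2+|r_Q|)$, by (d) and \eqref{eq:sizes}. The terms $\tr g$ and $\norm g_\rho$ cost $C(\Phi_0+K)\norm g_2\le C'\ell\norm g_2$. Since $|(\del_\tau+U\cdot\nabla)m|\le m|\mdiv U|$ and $|m\del_m\Phi|\le\Phi$, the variation of $m$ costs $C\norm{\mdiv U}_\infty\Phi_0n\le C\norm{\mdiv U}_\infty Q$. All these terms, and also $\delta\Phi_0\eta$ from (b), are bounded by $C'\cE$.

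\emph{Step 3: Choice of $h$.} We claim that
\[
 (\mu+L^{-1})\Phi_0n\le Cn+\delta\Phi_0Q .
\]
Recall that $\mu\Phi_0\le C$, which settles the case $\mu\ge1$. If $\mu\le1$ and $n\ge\eps^3Q$, then $\xi\ge\frac12\eps^3$, so $\Phi_0\le CL$. If $n\le\eps^3Q$, then $n/L\le\delta Q$. This proves the claim. Adding (a)--(e), we can therefore fix $h$ so small that
\begin{equation}\label{eq:after-h}
 \fd\le-\tfrac34\sqrt h\,n-c\delta\Phi_0Q-\tfrac12\mu_0Kn\psi+C\omega n+C\delta KQ\psi+C'\cE .
\end{equation}

\emph{Step 4: Choice of $M_1$.} Fix $\xi_0\in(0,1)$ such that the term $C\omega n$ in \eqref{eq:after-h} is at most $\frac14\sqrt h\,n$ for $\xi\le\xi_0$. Now let $\xi\ge\xi_0$, so that $\psi\ge\xi_0/2$. If $\mu>\alpha$, then $\mu K\ge M_1/2$, and
\[
 \tfrac12\mu_0Kn\psi\ge c\xi_0M_1n .
\]
If $\mu\le\alpha$, then $\alpha_jK\ge M_1/2$. For large $M_1$, \eqref{eq:sizes} gives $\Sigma\ge\frac14\xi_0Kn$, while $\cN\le4Kn/\xi_0$. Hence
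\[
 \frac{\alpha_j}2\,\frac{\Sigma^2}\cN\ge c\xi_0^3M_1n .
\]
We fix $M_1$ so large that both lower bounds exceed $C\omega n$. This choice does not depend on $M_2$. For all $\xi$, we now have
\begin{equation}\label{eq:after-M1}
 \fd-\frac{\alpha_j}2\,\frac{\Sigma^2}\cN\le-\tfrac12\sqrt h\,n-c\delta\Phi_0Q+C\delta KQ\psi+C'\cE .
\end{equation}

\emph{Step 5: Choice of $M_2$.} Suppose that $\xi\le\eps^{1/2}$. By Lemma~\ref{lem:corrector}(i),
\[
 \Phi_0\ge c\min\Bigl\{\frac L{1+m_0},\frac1{m_0}\Bigr\}\ge c\ell .
\]
On the other hand, $\psi\le e^{-\theta L/2}\le e^{-c\mu L}+e^{-L/4}$, and therefore
\[
 \frac{K\psi}\ell\le M_1\,\frac{\mu L+1}{\mu L+M_2}\bigl(e^{-c\mu L}+e^{-L/4}\bigr)\le CM_1\Bigl(\frac1{M_2}+e^{-L/4}\Bigr).
\]
We fix $M_2$ large and then take $\eps$ small, so that the two middle terms in \eqref{eq:after-M1} add up to at most $-c\delta\ell Q$.

Suppose next that $\xi\ge\eps^{1/2}$. Since $\delta K^2=\eps M_1^2\mu/(\mu+\alpha)^2\le M_1^2\eps L$,
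\[
 M_2^{-1}\delta\ell Q\le\delta KQ=\frac{\delta K^2}\xi\,n\le M_1^2\eps^{1/2}L\,n .
\]
For small $\eps$, both $C\delta KQ\psi$ and $\delta\ell Q$ are thus at most $\frac18\sqrt h\,n$.

In either case, the left-hand side of \eqref{eq:after-M1} is at most $-\frac14\sqrt h\,n-c\delta\ell Q+C'\cE$. Finally, $\eps^2L\,\cN\le C'(\delta\ell Q+\eps^2L^2n)$ by \eqref{eq:equiv}, and \eqref{eq:shell-ineq} follows.
\end{proof}

\section{Proofs of the main results}\label{sec:proof}

We fix $h$, $M_1$ and $M_2$ as in Proposition~\ref{prop:shell}, and we take $\kappa=\min\{1,c_*/4,\kappa_0/8\}$. From now on, constants may depend on these parameters and on the data, but not on $\eps$. We restore the index $j$ and put
\[
 \cN=\sum_j\cN_j,\qquad\cD=\sum_jn_j,\qquad\cF=\sum_j(\Theta\cN_j)^{1-\alpha_j}.
\]
The solution is smooth in $x$. Hence $q_j$, $Y_j$, $f_j$ and $g_j$ decay faster than any power of $\lambda_j$, locally uniformly on $[0,\sigma_0)$. By \eqref{eq:n}, the quantities $n_j$, $\cN_j$, $\Sigma_j$ and $\cE_j$ are then $O(\lambda_j^{-1})$, and only finitely many $\alpha_j$ are nonzero. So the series converge locally uniformly, and the integrated form of \eqref{eq:shell-ineq} can be summed over $j$. Differential inequalities below are meant in integrated form.

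\subsection{The nonlinear terms}
Let $\norm v_*=\sum_j\ell_j\lambda_j^5\norm{\Delta_jv}_2$. The weights satisfy
\begin{equation}\label{eq:ell}
 \ell_j\le\min\{L,\eps^{-1}\lambda_j^{-2}\}\le2\ell_j,\qquad\eps\ell_j\le(\eps L)^{1/2}\lambda_j^{-1},\qquad\ell_j\lambda_j^2\ge\tfrac12L .
\end{equation}
Cutting a mean-zero $v$ at the frequency $(\eps L)^{-1/2}$, we can write $v=v'+v''$ with
\[
 L\norm{v'}_{\rB^5}+\eps^{-1}\norm{v''}_{\rB^3}\le C\norm v_* .
\]
We apply the algebra property and Lemma~\ref{lem:comm} to $v'$ with $r=5$ and to $v''$ with $r=3$. This gives, for mean-zero $v$ and any $v_1$,
\begin{equation}\label{eq:hybrid}
 \norm{v_1v}_*\le C\norm{v_1}_{\rB^5}\norm v_*,\qquad\sum_j\ell_j\lambda_j^5\norm{[\Delta_j,U\cdot\nabla]v}_2\le C\norm{\nabla U}_{\rB^4}\norm v_* .
\end{equation}

\begin{lem}\label{lem:nonlinear}
Suppose that $\tau<\sigma_0$ and $\cN\le1$. Then
\begin{equation}\label{eq:norms}
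 \norm\phi_{\rB^5}+\norm{\rho-\bar\rho}_{\rB^5}+\norm{\nabla w}_*+L\norm{\nabla w}_{\rB^3}\le C\cN,\qquad|\widehat w(0)|\le C\bigl(\norm{\nabla w}_2+\chi\cN\bigr).
\end{equation}
Moreover,
\[
 \sum_j\ell_j\norm{g_j}_2\le C\cZ,\qquad\sum_j\cE_j\le C\cZ+Cb\sum_j\lambda_j^{-1}n_j,
\]
where
\[
 \cZ=(\cD+\chi)\cN+(\eps L)^{1/2}(b\cD+\chi)+L\eps^4X^2b+\eps^3L\Theta^{-3}.
\]
\end{lem}
\begin{proof}
\emph{The means.} We have $\rho-\bar\rho=\varpi\phi$ with $c\le\varpi\le C$, and $\int(\rho-\bar\rho)=0$. Hence $|\widehat\phi(0)|\le C\norm{\phi-\widehat\phi(0)}_2$. Next, $\bar\rho\bar U$ is a gradient, so \eqref{eq:momentum} gives $\int\rho w=-\int(\rho-\bar\rho)\bar U$. This bounds $\widehat w(0)$. The rest of \eqref{eq:norms} follows from \eqref{eq:equiv}, \eqref{eq:ell} and the composition estimate. In the same way,
\begin{gather*}
 \norm{\nabla w}_{\rB^5}\le C\cD,\qquad\norm{\nabla U}_{\rB^5}\le C(\cD+\chi),\qquad\norm w_{\rB^5}\le C\sum_j\lambda_j^{-1}n_j+C\chi\cN,\\
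 \norm{a-\bar a}_{\rB^5}\le C\cN,\qquad\norm{\nabla a}_{\rB^4}+\norm{\nabla\rho^{-1}}_{\rB^4}\le C(b+\cN).
\end{gather*}

\emph{The terms $f_j$.} By \eqref{eq:fg} and Lemma~\ref{lem:comm} with $r=5$,
\[
 \sum_j\norm{f_j}_2\le C(\cD+\chi)\cN+C(b+\cN)\norm w_{\rB^5}\le C\cZ+Cb\sum_j\lambda_j^{-1}n_j .
\]

\emph{The terms $g_j$.} By \eqref{eq:hybrid}, the transport commutator and $\nabla U\,\nabla w$ contribute $C(\cD+\chi)\cN$. For the two viscous terms we use $\eps\ell_j\lambda_j^5\le(\eps L)^{1/2}\lambda_j^4$. Lemma~\ref{lem:comm} with $r=4$ and the algebra property of $\rB^4$ then bound them by $C(\eps L)^{1/2}(b+\cN)\cD$. Similarly,
\[
 \norm{\eps\nabla(\rho^{-1}\cA\bar U)}_*\le C(\eps L)^{1/2}\chi .
\]
By \eqref{eq:hybrid} and \eqref{eq:norms},
\[
 \norm{\nabla(w\cdot\nabla\bar U)}_*\le C\chi\bigl(\norm{\nabla w}_*+L|\widehat w(0)|\bigr)\le C\chi\cN+CL\chi^2 .
\]
The last two terms of $G$ contribute $CL\eps^4X^2b$, because $\ell_j\le L$. The same quantity bounds $L\chi^2$.

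Finally, $\norm{\mdiv U}_\infty\cN\le C(\cD+\chi)\cN$ and $\sum_j\eps^2L\lambda_j^2\eta_j\le C\eps^3L\Theta^{-3}$.
\end{proof}

\subsection{The joint inequality}
The term $b\sum_j\lambda_j^{-1}n_j$ is linear in the error and is not small at low frequencies. We absorb it by adding a second concave function of the velocity. For $\Lambda\ge1$, let
\[
 z=\sum_{\lambda_j\le\Lambda}n_j,\qquad J(z)=2\int_0^z\log\frac2{x+\eps^3}\rd x .
\]

\begin{prop}[Joint inequality]\label{prop:joint}
There are constants $\Lambda$, $C_1$, $C_2$ and $\vartheta_0\in(0,1]$ such that the following holds for small $\eps$. As long as $\tau<\sigma_0\wedge\sigma_1$ and $\cF\le\vartheta_0$, the functional $\LL=\cF+C_1\Theta^{-2}J(z)$ satisfies $\cF\le\LL$ and
\begin{equation}\label{eq:joint}
 \rd\LL\le\Bigl[\mathsf a\LL+(\eps L)^{1/2}\mathsf a+C_2L\bigl(\eps^2X\Theta^{-1}\bigr)^2\Bigr]\rd\tau+\rd\mathcal M .
\end{equation}
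Here $\mathcal M$ is a stochastic integral with bounded integrand, and $\mathsf a=C_2\bigl(\eps^2Xb^{1/2}+\eps^2L\Theta^{-1}\bigr)$ satisfies $\int_0^\infty\mathsf a\rd\tau\le C$.
\end{prop}
\begin{proof}
Since $\cF\le1$, we have $\Theta\cN_j\le1$ for all $j$, and hence $\Theta\cN\le\cF$. Since $\tau<\sigma_1$ and $\kappa\le\kappa_0/8$,
\begin{equation}\label{eq:b}
 b\le C\Theta^{-4}.
\end{equation}

\emph{The sum over the shells.} Let $\pi_j=(1-\alpha_j)(\Theta\cN_j)^{-\alpha_j}$. It\^o's formula gives
\[
 \rd(\Theta\cN_j)^{1-\alpha_j}=\pi_j\Theta\Bigl[\Bigl(\fd_j-\frac{\alpha_j}2\frac{\Sigma_j^2}{\cN_j}+4\kappa\eps^2L\,\cN_j\Bigr)\rd\tau+\Sigma_j\rd B\Bigr].
\]
If $\alpha_j=0$, then $\pi_j=1$. Otherwise $\lambda_j\le\eps^{-1/2}$, so that $\Theta\cN_j\ge\frac14\Theta\eta_j\ge\frac14\eps^{5/2}\Theta^{-2}$. Because $\eps^{-\alpha}=e^{M_2}$ and $\alpha\le\frac12$, in both cases
\[
 \tfrac12\le\pi_j\le C\Theta .
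\]
It is essential here that $\alpha$ is of order $1/L$: The concave power changes the weights of the shells only by a factor independent of $\eps$. By Proposition~\ref{prop:shell}, Lemma~\ref{lem:nonlinear}, \eqref{eq:b} and $4\kappa\le c_*$,
\[
 \rd\cF\le\Bigl[-\frac{c_*}2\Theta\cD+C\Theta^2\cZ+C_1\Theta^{-2}\sum_j\lambda_j^{-1}n_j\Bigr]\rd\tau+\rd\mathcal M_1
\]
for some constant $C_1$, where the integrand of $\mathcal M_1$ is bounded by $C\cF$. We fix $\Lambda\ge1$ with $C_1/\Lambda\le c_*/4$. Then
\begin{equation}\label{eq:F}
 \rd\cF\le\Bigl[-\frac{c_*}4\Theta\cD+C\Theta^2\cZ+C_1\Theta^{-2}z\Bigr]\rd\tau+\rd\mathcal M_1 .
\end{equation}

\emph{The low frequencies.} For small $\eps$ and $\lambda_j\le\Lambda$, we have $\ell_j\ge L/2$. Thus $Lz\le C\cN$, and in particular $z\le1$. By \eqref{eq:n} and Lemma~\ref{lem:nonlinear}, the drift of $z$ is at most $C\eps^2\cN+CL^{-1}\cZ$, and its noise term is $z\rd B$. On $[0,1]$,
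\[
 0\le J'\le8L,\qquad\tfrac12z^2J''(z)=-\frac{z^2}{z+\eps^3}\le-z+\eps^3 .
\]
Since $\Theta^{-2}$ decreases and $J\ge0$, it follows that
\[
 \rd\bigl(\Theta^{-2}J(z)\bigr)\le\Theta^{-2}\bigl[-z+\eps^3+C\eps^2L\,\cN+C\cZ\bigr]\rd\tau+\rd\mathcal M_2,
\]
where the integrand of $\mathcal M_2$ is bounded by $8Lz\le C$. We multiply by $C_1$ and add \eqref{eq:F}. The terms with $z$ cancel, and $\eps^3\Theta^{-2}\le\Theta^2\cZ$, so
\[
 \rd\LL\le\Bigl[-\frac{c_*}4\Theta\cD+C\Theta^2\cZ+C\eps^2L\Theta^{-1}\cF\Bigr]\rd\tau+\rd\mathcal M .
\]

\emph{Absorption.} By \eqref{eq:b} and $\Theta\cN\le\cF$,
\[
 \Theta^2\cZ\le C\bigl(\cF+(\eps L)^{1/2}\bigr)\bigl(\Theta\cD+\eps^2Xb^{1/2}\bigr)+CL\bigl(\eps^2X\Theta^{-1}\bigr)^2+\eps^3L\Theta^{-1}.
\]
If $\vartheta_0$ and $\eps$ are small, the term with $\Theta\cD$ is absorbed, and we obtain \eqref{eq:joint}. Finally,
\[
 \int_0^\infty\eps^2Xb^{1/2}\rd\tau=\int_0^\infty e^{-\kappa_0S/2}\rd S\le\frac2{\kappa_0},
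\]
which gives the bound on $\int\mathsf a\rd\tau$.
\end{proof}

\subsection{Stopping and the exit estimate}
By \eqref{eq:norms}, we may decrease $\vartheta_0$ so that, before $\sigma_0$, the bound $\cF\le\vartheta_0$ implies $\frac32\rho_-\le\rho\le\frac34\rho_+$.

\begin{prop}\label{prop:exit}
There is a constant $C$ such that, for small $\eps$ and every $\vartheta\in(0,\vartheta_0]$, the following holds with probability at least $1-C\vartheta^{-1}L^{-1/2}$. We have $\tau_*=\sigma_0=\sigma_1=\sigma_2=\infty$, and for all $\tau\ge0$,
\begin{equation}\label{eq:good}
 \norm{\rho-\bar\rho}_{\rB^5}+L\norm{\nabla w}_{\rB^3}\le C\vartheta e^{-\kappa s}.
\end{equation}
\end{prop}
\begin{proof}
Since $\phi(0)=0$ and $w(0)=\eps u_0$ is smooth, $\cN_j(0)\le C\eps L\lambda_j^{-3}$. Hence $\LL(0)\le C(\eps L)^{1/2}$. We may assume $\cF(0)<\vartheta$, since otherwise the claim is empty for large $C$. Let
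\[
 \sigma_3=\inf\{\tau<\sigma_0:\cF\ge\vartheta\},\qquad\sigma=\sigma_0\wedge\sigma_1\wedge\sigma_2\wedge\sigma_3 .
\]

Before $\sigma$, the density stays in $[\frac32\rho_-,\frac34\rho_+]$. Also $\chi\le C$ by \eqref{eq:b} and Lemma~\ref{lem:burst}, so \eqref{eq:norms} bounds $\norm\rho_{\rH^4}+\norm U_{\rH^4}$. By \eqref{eq:criterion} and continuity, $\sigma<\sigma_0$ almost surely on $\{\sigma<\infty\}$.

We multiply \eqref{eq:joint} by $\exp(-\int_0^\tau\mathsf a)$, which lies in $[c,1]$, stop at $\tau\wedge\sigma$, and take expectations. With Lemma~\ref{lem:burst}, this gives
\[
 \E\,\LL(\tau\wedge\sigma)\le C(\eps L)^{1/2}+CL\,\E\int_0^{\sigma_2}\bigl(\eps^2X\Theta^{-1}\bigr)^2\rd\tau'\le CL^{-1/2}.
\]
On $\{\sigma=\sigma_3\le\tau\}$ we have $\LL(\tau\wedge\sigma)\ge\vartheta$. Letting $\tau\to\infty$, we find $\bP(\sigma=\sigma_3<\infty)\le C\vartheta^{-1}L^{-1/2}$. Together with Lemmas~\ref{lem:clock} and~\ref{lem:burst}, this yields $\bP(\sigma<\infty)\le C\vartheta^{-1}L^{-1/2}$. On $\{\sigma=\infty\}$ we have $\cN\le\vartheta\Theta^{-1}$ for all $\tau$, and \eqref{eq:good} follows from \eqref{eq:norms}.
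\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
By enlarging $C$, we may assume that $\beta$ is large. We apply Proposition~\ref{prop:exit} with $\vartheta=\vartheta_0$ and recall that $L=2\log\beta$. On the resulting event, the solution is global and $\rho_-<\rho<\rho_+$. By \eqref{eq:b} and Lemma~\ref{lem:burst},
\[
 \norm{\bar\rho-\rho_\infty}_{\rH^5}+\norm{\nabla\bar U}_{\rH^3}\le C(b+\chi)\le Ce^{-\kappa s}.
\]
Adding \eqref{eq:good} gives the assertion, since $U=\beta^{-2}u$ and $s=8t\beta^{-2}\log\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
(a) Since $\vartheta$ is arbitrary in Proposition~\ref{prop:exit}, $\sup_\tau\norm{\rho-\varrho(S_\tau)}_{\rH^5}\to0$ in probability. On $\{\sigma_1=\infty\}$, Lemma~\ref{lem:pme} gives, for every $s_0$,
\[
 \sup_\tau\norm{\varrho(S_\tau)-\varrho(s)}_{\rH^5}\le C\sup_{s\le s_0}|S_\tau-s|+Ce^{-\kappa_0s_0/2}.
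\]
By Lemma~\ref{lem:clock}, the left-hand side tends to zero in probability. This proves (a) under \eqref{eq:momentum}. In general, the density differs from the normalized one by the translation $Z$ of Section~\ref{ss:scales}, and
\[
 \sup_t|Z(t)|\le\eps|u_*|\int_0^\infty e^{B_\tau-\tau/2}\rd\tau .
\]
The integral is almost surely finite, and its law does not depend on $\beta$. Since $\varrho$ is bounded in $\rH^6$, the translation has no effect in the limit.

(b) We have $2\beta^{-2}\log\beta\,\norm{\nabla u}_\infty=L\norm{\nabla U}_\infty$. On the event of Proposition~\ref{prop:exit},
\begin{equation}\label{eq:gradU}
 \Bigl|L\norm{\nabla U}_\infty-L\eps^2X\norm{\nabla^2\Pi(\bar\rho)}_\infty\Bigr|\le C\vartheta\qquad\text{for all }\tau .
\end{equation}
There $\norm{\nabla^2\Pi(\bar\rho)}_\infty\le Cb\le C\Theta^{-1}$, so the upper bound follows from the first claim of Lemma~\ref{lem:burst} with $r$ a large multiple of $1/L$.

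For the lower bound, we use that $\rho_0$ is not constant. There are $s_0,c_0>0$ such that $\norm{\nabla^2\Pi(\varrho)}_\infty\ge c_0$ on $[0,2s_0]$. Let $\tau_0=s_0/(4L\eps^2)$. By Lemma~\ref{lem:clock}, $S_{\tau_0}\le2s_0$ with probability tending to one. For $r>0$, let $\sigma'$ be the first time at which $L\eps^2X=r$. Since $X_\tau-\tau$ is a martingale,
\[
 \E(\sigma'\wedge\tau_0)=\E X_{\sigma'\wedge\tau_0}\le\frac r{L\eps^2},\qquad\text{hence}\qquad\bP(\sigma'>\tau_0)\le\frac{4r}{s_0}.
\]
We choose $\vartheta$ with $C\vartheta\le c_0r/2$ and evaluate \eqref{eq:gradU} at $\sigma'$. This gives $\sup_\tau L\norm{\nabla U}_\infty\ge c_0r/2$ with probability at least $1-4r/s_0-o(1)$. Since $r$ is arbitrary, (b) follows.
\end{proof}

\appendix
\section{The commutator estimate}\label{app}

We prove Lemma~\ref{lem:comm} by the usual argument, cf.\ \cite[Section~2.10]{BCD}. Constants may depend on $r$ and $h$. The mean of $f$ commutes with $\Delta_j$, so it suffices to sum the terms $[\Delta_j,f^i]g^l$, where $f^i=\Delta_if$ and $g^l=\Delta_lg$. By the Cauchy--Schwarz inequality, $\sum_k|\widehat{f^i}(k)|\le C\lambda_i^{3/2}\norm{f^i}_2$, and likewise for $g^l$.

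If $\lambda_i\le\lambda_l/4$, the commutator vanishes unless $|j-l|\le C$. The symbol of $\Delta_j$ is Lipschitz with constant $C/\lambda_j$, so Young's convolution inequality gives
\[
 \norm{[\Delta_j,f^i]g^l}_2\le C\lambda_l^{-1}\lambda_i^{5/2}\norm{f^i}_2\norm{g^l}_2 .
\]
These terms contribute at most $C\norm{\nabla f}_{\rB^{3/2}}\norm g_{\rB^{r-1}}$.

If $\lambda_i>\lambda_l/4$, the commutator vanishes unless $\lambda_j\le C\lambda_i$, and its $\rL^2$-norm is at most $C\norm{f^i}_2\lambda_l^{3/2}\norm{g^l}_2$. These terms contribute at most $C\norm{\nabla f}_{\rB^{r-1}}\norm g_{\rB^{3/2}}$. Since $r-1\ge\frac32$, the lemma follows.\qed

\begin{thebibliography}{99}

\bibitem{Agr} A.~Agresti, \emph{On the absence of blow-up in the 3D Navier--Stokes equations with transport noise}, arXiv:2607.15140.

\bibitem{BMX} M.~Bagnara, M.~Maurelli, and F.~Xu, \emph{No blow-up by nonlinear It\^o noise for the Euler equations}, arXiv:2305.09852.

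\bibitem{BCD} H.~Bahouri, J.-Y.~Chemin, and R.~Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{BK} F.~Brandt and I.~Kukavica, \emph{Regularizing the Navier--Stokes equations by one noise component}, arXiv:2611.02557.

\bibitem{BFHloc} D.~Breit, E.~Feireisl, and M.~Hofmanov\'a, \emph{Local strong solutions to the stochastic compressible Navier--Stokes system}, Comm. Partial Differential Equations \textbf{43} (2018); arXiv:1606.05441.

\bibitem{BFHbook} D.~Breit, E.~Feireisl, and M.~Hofmanov\'a, \emph{Stochastically Forced Compressible Fluid Flows}, De Gruyter, 2018.

\bibitem{BH} D.~Breit and M.~Hofmanov\'a, \emph{Stochastic Navier--Stokes equations for compressible fluids}, Indiana Univ. Math. J. \textbf{65} (2016).

\bibitem{BZZ} Z.~Brze\'zniak, S.~Zhang, and G.~Zhou, \emph{Global existence and stability of 3D stochastic NSEs in bounded and unbounded domains driven by a special multiplicative Wiener process}, arXiv:2609.08284.

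\bibitem{BCG} T.~Buckmaster, G.~Cao-Labora, and J.~G\'omez-Serrano, \emph{Smooth imploding solutions for 3D compressible fluids}, Forum Math. Pi \textbf{13} (2025).

\bibitem{CGSS} G.~Cao-Labora, J.~G\'omez-Serrano, J.~Shi, and G.~Staffilani, \emph{Non-radial implosion for compressible Euler and Navier--Stokes in $\T^3$ and $\R^3$}, arXiv:2310.05325.

\bibitem{CGG} F.~Comets, G.~Giacomin, and R.~L.~Greenblatt, \emph{Continuum limit of random matrix products in statistical mechanics of disordered systems}, Comm. Math. Phys. \textbf{369} (2019).

\bibitem{CGT} M.~Coti Zelati, N.~Glatt-Holtz, and K.~Trivisa, \emph{Invariant measures for the stochastic one-dimensional compressible Navier--Stokes equations}, arXiv:1802.04000.

\bibitem{CG} J.-F.~Coulombel and T.~Goudon, \emph{The strong relaxation limit of the multidimensional isothermal Euler equations}, Trans. Amer. Math. Soc. \textbf{359} (2007).

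\bibitem{CPSZ} T.~Crin-Barat, X.~Pan, L.-Y.~Shou, and Q.~Zhu, \emph{Compressible Euler equations with time-dependent damping in the critical regularity setting: global well-posedness and strong relaxation limit}, arXiv:2512.07516.

\bibitem{CL} D.~Crisan and O.~Lang, \emph{Global solutions for stochastically controlled fluid dynamics models}, arXiv:2403.05923.

\bibitem{DKTCT} R.~Dai, J.~Kuan, K.~Tawri, S.~\v Cani\'c, and K.~Trivisa, \emph{Stochastic compressible Euler equations with frictional damping: existence of $L^\infty$ martingale solutions and asymptotic porous medium-like behavior}, arXiv:2603.17348.

\bibitem{Dan} R.~Danchin, \emph{Global existence in critical spaces for compressible Navier--Stokes equations}, Invent. Math. \textbf{141} (2000).

\bibitem{Duf} D.~Dufresne, \emph{The distribution of a perpetuity, with applications to risk theory and pension funding}, Scand. Actuar. J. (1990).

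\bibitem{FL} F.~Flandoli and D.~Luo, \emph{High mode transport noise improves vorticity blow-up control in 3D Navier--Stokes equations}, Probab. Theory Related Fields \textbf{180} (2021).

\bibitem{GHV} N.~Glatt-Holtz and V.~Vicol, \emph{Local and global existence of smooth solutions for the stochastic Euler equations with multiplicative noise}, Ann. Probab. \textbf{42} (2014).

\bibitem{KTW} K.~H.~Karlsen, H.~Tang, and F.-Y.~Wang, \emph{Stochastic Euler equations with pseudo-differential noise: continuous and discontinuous perturbations in compressible and incompressible flows}, arXiv:2605.16963.

\bibitem{KKS} H.~Kesten, M.~V.~Kozlov, and F.~Spitzer, \emph{A limit law for random walk in a random environment}, Compositio Math. \textbf{30} (1975).

\bibitem{Kim} J.~U.~Kim, \emph{On the stochastic quasi-linear symmetric hyperbolic system}, J. Differential Equations \textbf{250} (2011).

\bibitem{LSU} O.~A.~Lady\v zenskaja, V.~A.~Solonnikov, and N.~N.~Ural'ceva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

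\bibitem{MN} A.~Matsumura and T.~Nishida, \emph{The initial value problem for the equations of motion of viscous and heat-conductive gases}, J. Math. Kyoto Univ. \textbf{20} (1980).

\bibitem{MRRS} F.~Merle, P.~Rapha\"el, I.~Rodnianski, and J.~Szeftel, \emph{On the implosion of a compressible fluid II: Singularity formation}, Ann. of Math. \textbf{196} (2022).

\bibitem{PSV} G.~C.~Papanicolaou, D.~Stroock, and S.~R.~S.~Varadhan, \emph{Martingale approach to some limit theorems}, Duke Turbulence Conference, Duke Univ. Math. Ser. III, 1977.

\bibitem{RZZ} M.~R\"ockner, R.~Zhu, and X.~Zhu, \emph{Local existence and non-explosion of solutions for stochastic fractional partial differential equations driven by multiplicative noise}, Stochastic Process. Appl. \textbf{124} (2014).

\bibitem{Tor} E.~Tornatore, \emph{Global solution of bi-dimensional stochastic equation for a viscous gas}, NoDEA Nonlinear Differential Equations Appl. \textbf{7} (2000).

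\end{thebibliography}

\end{document}
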